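# EXTENDED WIGNER FUNCTIONS ON THIN SETS OF TIMES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the sets of times at which two different Wigner functions, evolving in the same one-dimensional potential, can have equal marginals. A pure state of finite energy is determined, among all pure and mixed states, by its marginals on any bounded set of times with infinitely many accumulation points. Among pure states, one slowly convergent sequence such as $t_k=1/\ln k$ is enough. For the harmonic oscillator, every Cantor set determines all finite-rank states with Schwartz eigenfunctions, and every set of positive measure distinguishes all pure states, whatever their energy. Conversely, near any pure state of the oscillator we construct arbitrarily many time dependent pure states whose coordinate and momentum marginals agree on a Cantor set.

**Introduction**

The marginals of the Wigner function [1] are the probability densities of the coordinate and the momentum. Pauli [2] asked whether these two densities determine the state, and in general they do not. However, the Wigner function evolves by the Moyal equation [3], so the marginals can be observed at several times. For the harmonic oscillator they are then the quadrature distributions measured in quantum tomography [4].

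Perepelkin, Sadovnikov, Inozemtseva and Burlakov [5] introduced "extended Wigner functions": time dependent functions on the phase plane with the marginals of an oscillator eigenstate. Their construction has two limitations, explained in §2. Under the Moyal evolution their example keeps its marginals only at finitely many instants per period, and it is not the Wigner function of any state. This leads to the question treated here. *On which sets of times can two different quantum states have the same marginals?*

For the oscillator, a set of times determines all mixed states exactly when it is dense modulo the half-period [6]. Jaming [7] found smaller sets for special classes, such as compactly supported wave functions and finite Hermite sums. For general pure states, the best results known to us are two from 2026. Fang and Hou [10], completing [8, 9], proved that no finite set suffices. Pineau, Ramos and Taylor [11] proved that an interval of times suffices, for potentials in $L^1_tL^\infty_x+L^2_{t,x}$; their free case carries over to the oscillator. Specially designed observables behave differently, and two of them suffice [12].

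This paper advances both sides. On the uniqueness side, the interval is replaced by a countable compact set for states of finite energy, in any continuous potential bounded below. For arbitrary pure states of the oscillator or the free particle, it is replaced by any set of positive measure. On the existence side, finite sets are replaced by uncountable ones, and a pair of states by any finite number.

The uniqueness theorems are stated in §1. In §2 we examine the functions of [5] and construct extended Wigner functions that do describe quantum states. The Conclusion lists the cases left open, and the proofs are collected in the Appendix.

**§1 Uniqueness theorems**

We put $\hbar=m=1$, and $\|\cdot\|$ is the norm of $L^2(\mathbb R)$. The potential $U(x)$ is continuous and bounded below; after adding a constant, $U\ge0$. The Hamiltonian $H=-\frac12\partial_x^2+U$ is defined by the energy form

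$$E(u)=\int\left(\tfrac12|u'|^2+U|u|^2\right)dx, \tag{1.1}$$

and $u(t)=e^{-itH}u$. A state is an operator $\hat\rho=\sum_k|u_k\rangle\langle u_k|$ with $\sum_k\|u_k\|^2=1$. Its energy is $E(\hat\rho)=\sum_kE(u_k)$, and its Wigner function is

$$W_\rho(x,p,t)=\frac1{2\pi}\sum_k\int e^{-ips}\,u_k\!\left(x+\tfrac s2,t\right)\overline{u_k\!\left(x-\tfrac s2,t\right)}\,ds. \tag{1.2}$$

With $\mathcal F$ the unitary Fourier transform, the marginals are

$$P_\rho(x,t)=\sum_k|u_k(x,t)|^2,\qquad \tilde P_\rho(p,t)=\sum_k|\mathcal Fu_k(p,t)|^2. \tag{1.3}$$

They are continuous in $t$ with values in $L^1$. Marginals that agree on a set $T$ therefore agree on its closure $\overline T$.

For the oscillator we take $U=x^2/2$. Then $P_\rho(\cdot,t)$ is the distribution of $\hat x(t)$ in the state $\hat\rho$, where

$$\hat x(t)=\hat x\cos t+\hat p\sin t,\qquad\text{and}\qquad \tilde P_\rho(\cdot,t)=P_\rho(\cdot,t+\pi/2). \tag{1.4}$$

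***Definition 1.*** *Let $\hat\sigma\neq\hat\rho$ be two states. We call $W_\sigma$ an extended Wigner function for $\hat\rho$ over $T\subset\mathbb R$ if $P_\sigma=P_\rho$ and $\tilde P_\sigma=\tilde P_\rho$ at every $t\in T$.*

All the uniqueness theorems rest on the following lemma.

***Lemma 1.*** *Let $f_1,\dots,f_r\in L^2(\mathbb R)$, let $J$ be a non-empty open interval, and let $S$ be a bounded infinite set of times. If the restrictions of $f_1(t),\dots,f_r(t)$ to $J$ are linearly dependent for each $t\in S$, then $f_1,\dots,f_r$ are linearly dependent on the whole line.*

**Remark**

The coefficients of the dependence may change with $t$. For $r=1$ the lemma says that, within a bounded time, a particle can be absent from a fixed interval at only finitely many instants. Hegerfeldt's argument [14], which uses analyticity in time, gives a set of measure zero. The gain comes from the Gaussian bound on the heat kernel, which makes each instant contribute a singular inner factor of fixed size to a bounded analytic function. Gaussian bounds were combined with the Phragmén–Lindelöf theorem, for another purpose, in [15].

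***Theorem 1.*** *Let $T$ be a bounded set with infinitely many accumulation points, and let $\psi$ be a unit vector with $E(\psi)<\infty$. Suppose that a state $\hat\sigma$ satisfies $E(\hat\sigma)\le E(\psi)$ and*

$$P_\sigma(\cdot,t)=|\psi(\cdot,t)|^2,\qquad t\in T. \tag{1.5}$$

*Then $\hat\sigma=|\psi\rangle\langle\psi|$. For the oscillator, the condition $E(\hat\sigma)\le E(\psi)$ follows from (1.5). For any $U$, it follows if the momentum marginals also agree at one $t\in T$. In particular, $|\psi\rangle\langle\psi|$ has no extended Wigner function over $T$.*

One accumulation point is enough for pure states if it is approached slowly. By the gaps of $T$ we mean the bounded components of $\mathbb R\setminus\overline T$.

***Theorem 2.*** *Let $T$ be a bounded set whose gaps have lengths $\ell_k$ with*

$$\sum_k\ell_k\ln(1/\ell_k)=+\infty. \tag{1.6}$$

*If unit vectors $f,g$ have finite energy and $|f(t)|=|g(t)|$ for all $t\in T$, then $g=cf$ with a constant $|c|=1$.*

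**Remark**

Theorem 1 applies to $T=\{2^{-j}+2^{-k}:j,k\ge1\}$ and to every Cantor set, that is, every non-empty compact perfect nowhere dense set. Theorem 2 applies to $t_k=1/\ln k$, $k\ge2$, because $\ell_k\sim1/(k\ln^2k)$. Both examples can be scaled into an arbitrarily short time window. The sum (1.6) is the Beurling–Carleson entropy from the theory of boundary zeros of analytic functions [16].

The use of the continuity equation to recover the phase between nodes is classical; see Weigert [13]. It leaves one unknown constant for each nodal interval. In [11] the remaining ambiguity is removed by applying unique continuation to the exterior product of the two solutions over an interval of times. We also work with exterior products, and Lemma 1 removes the need for an interval.

For the oscillator we can go beyond pure states, and beyond finite energy.

***Theorem 3.*** *Let $U=x^2/2$ and let $\overline T$ be uncountable. Let $\hat\rho$ be a state of finite rank whose range consists of Schwartz functions. If a state $\hat\sigma$ has $P_\sigma(\cdot,t)=P_\rho(\cdot,t)$ for all $t\in T$, then $\hat\sigma=\hat\rho$.*

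***Theorem 4.*** *Let $U=x^2/2$ or $U=0$, and let $\overline T$ have positive Lebesgue measure. If unit vectors $f,g\in L^2(\mathbb R)$ satisfy $|f(t)|=|g(t)|$ for all $t\in T$, then $g=cf$ with a constant $|c|=1$.*

**Remark**

In Theorem 3 nothing is assumed about $\hat\sigma$, and the same set $T$ serves for every rank. Some restriction on $\hat\rho$ is necessary by [6].

**§2 Examples of extended Wigner functions**

In this section $U=x^2/2$. Let $\Psi_n$ be the $n$-th eigenfunction and $W_n$ its Wigner function. If $\vartheta$ is the polar angle in the phase plane, the Moyal equation reads $W_t=W_\vartheta$.

The standing wave $W_n[1+A\cos(2lt)\sin(2l\vartheta)]$ of [5], with $A\ne0$ and $l\ge1$, solves $W_{tt}=W_{\vartheta\vartheta}$ but not the first-order equation. The solution of the Moyal equation with the same initial value is

$$W=W_n\left[1+A\sin 2l(\vartheta+t)\right]. \tag{2.1}$$

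It has the oddness required in Theorem 2 of [5] only for $t\in\frac{\pi}{2l}\mathbb Z$. No integrable solution other than $W_n$ keeps the marginals of $\Psi_n$ at all times, because the Radon transform is injective on $L^1$.

**Remark**

No other state has both marginals of $\Psi_n$, even at one instant. Indeed, its components would satisfy $|u_k|\le|\Psi_n|$ and $|\mathcal Fu_k|\le|\Psi_n|$. By Hardy's theorem [17], if $u$ and $\mathcal Fu$ are both $O((1+|x|)^ne^{-x^2/2})$, then $u$ is $e^{-x^2/2}$ times a polynomial of degree at most $n$. Since $u_k$ vanishes at the $n$ zeros of $\Psi_n$, it is a multiple of $\Psi_n$. In particular, (2.1) is not of the form (1.2).

This obstruction disappears after an arbitrarily small change of the state. For $\mathbf f=(f_1,\dots,f_N)$ put

$$\Delta_t(\mathbf f)=\int\left(\max_\nu|f_\nu(x,t)|^2-|f_1(x,t)|^2\right)dx. \tag{2.2}$$

This quantity is continuous in $t$ and $\mathbf f$. If the $f_\nu$ have equal norms, it vanishes exactly when all $N$ coordinate densities agree at time $t$.

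***Lemma 2.*** *Let $S$ be a finite set of times. Let $f_1,\dots,f_N$ have equal norms, and let $\Delta_s(\mathbf f)\le\theta$ for $s\in S$. Then there are $g_1,\dots,g_N$ of equal norms with $\Delta_s(\mathbf g)=0$ for $s\in S$ and $\|g_\nu-f_\nu\|\le3|S|\sqrt\theta$.*

Fang and Hou [10] proved such a statement for the pair $f(x)$, $f(-x)$, and we follow their scheme of correction by a rapidly oscillating sign. The new element is a phase adapted to each vector, which replaces the reflection symmetry.

***Theorem 5.*** *Let $\psi$ be any unit vector, for example $\Psi_n$. Let $N\ge2$ and $\varepsilon>0$, and let $T_0$ be a non-empty finite set of times. There exist a Cantor set $T\supset T_0$ and linearly independent unit vectors $\psi_1,\dots,\psi_N$ with $\|\psi_\nu-\psi\|<\varepsilon$ such that*

$$|\psi_\nu(t)|=|\psi_1(t)|,\qquad|\mathcal F\psi_\nu(t)|=|\mathcal F\psi_1(t)|,\qquad t\in T,\quad\nu=1,\dots,N. \tag{2.3}$$

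**Remark**

Thus $\psi_2,\dots,\psi_N$ give extended Wigner functions for $\psi_1$ over an uncountable set. They belong to pure states and follow the Moyal evolution exactly. By Theorem 1, any such states have infinite energy. They are therefore not eigenstates, and their Wigner functions depend on time. By Theorem 4, the set $T$ cannot have positive measure.

In turn, Theorem 5 shows that finite energy cannot be omitted from Theorem 1, and that the Schwartz condition cannot simply be omitted from Theorem 3. It also shows that "positive measure" cannot be replaced by "uncountable" in Theorem 4.

**Conclusion**

For two different pure states of the oscillator, let $Z\subset[0,\pi]$ be the set of times at which their coordinate marginals agree. The set $Z$ always has measure zero, but it can contain a Cantor set. If one of the states has finite energy, then $Z$ has only finitely many accumulation points and the sum (1.6) over its gaps converges. Whether a Cantor set of measurements identifies a state can therefore depend on the finiteness of its energy.

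We have not obtained a full characterization of the determining sets. For finite energy, fast sequences such as $t_k=1/k$ remain undecided. For arbitrary pure states, we do not know whether every closed set of measure zero fails. Our method needs a static potential, so it does not cover the time dependent potentials of [11], and no stability estimate is claimed.

**Appendix**

We first record some standard facts. If $E(u)<\infty$, then $u(t)$ is continuous in $H^1(\mathbb R)$, so $u(x,t)$ is jointly continuous. Conservation of energy and the inequality $|e^{i\alpha}-1|^2\le2|\alpha|$ give

$$\|u'(t)\|^2\le2E(u),\qquad\|u(t)-u(s)\|^2\le2E(u)|t-s|. \tag{A.1}$$

Let $\varphi$ be real, continuous and compactly supported, with primitive $\Phi$. Then

$$\frac d{dt}\int\Phi|u|^2dx=\int\varphi\,j_u\,dx,\qquad j_u=\operatorname{Im}(\bar uu'). \tag{A.2}$$

For $u$ in the domain of $H$, the left side equals $2\operatorname{Im}\langle\Phi u,Hu\rangle$, and (A.2) follows from (1.1). Its integrated form extends by density to all $u$ of finite energy, and the right side is continuous in $t$.

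In the proofs of Theorems 1–4 we assume, as we may, that $T$ is closed.

*Proof of Lemma 1*

**Step 1: dependence at imaginary times.** Choose an open interval $J_0$ and $d>0$ such that the $d$-neighbourhood of $J_0$ lies in $J$. For $\varphi_1,\dots,\varphi_r\in L^2(J_0)$ set

$$D(z)=\det\left[\langle\varphi_a,e^{-izH}f_b\rangle\right]_{a,b=1}^r,\qquad\operatorname{Im}z\le0. \tag{A.3}$$

Since $H\ge0$, this function is analytic in the lower half-plane, continuous up to the real axis, and bounded by some $M$.

Since $U\ge0$, the Feynman–Kac formula [18] shows that the kernel of $e^{-yH}$ lies between $0$ and $(2\pi y)^{-1/2}e^{-(x-x')^2/2y}$. The mass of this Gaussian on $|x-x'|\ge d$ is at most $e^{-\gamma/y}$, where $\gamma=d^2/2$. So if $h$ vanishes on $J$, Young's inequality gives

$$|\langle\varphi_a,e^{-yH}h\rangle|\le e^{-\gamma/y}\|\varphi_a\|\,\|h\|.$$

Let $t\in S$. Some combination of the $f_b(t)$, with one coefficient equal to 1, vanishes on $J$. The corresponding column operation in (A.3) yields

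$$|D(t-iy)|\le C_te^{-\gamma/y},\qquad y>0. \tag{A.4}$$

Regard $D(z)e^{-i\gamma/(z-t)}$ as a function of $w=1/(z-t)$ in the upper half-plane. Its modulus is at most $Me^{\gamma|w|}$. It is bounded on the real axis and, by (A.4), on the positive imaginary axis. The Phragmén–Lindelöf theorem, applied in the two quadrants, shows that it is bounded.

Now take distinct $t_1,\dots,t_n\in S$ and put

$$G(z)=D(z)\prod_{k=1}^ne^{-i\gamma/(z-t_k)}.$$

The $k$-th factor is bounded away from $t_k$, so $G$ is bounded in the lower half-plane. On the real axis $|G|\le M$, apart from $n$ points. Hence $|G|\le M$ throughout, that is,

$$|D(z)|\le M\exp\left(-\gamma\sum_{k=1}^n\frac{|\operatorname{Im}z|}{|z-t_k|^2}\right). \tag{A.5}$$

As $S$ is bounded and infinite, letting $n\to\infty$ gives $D\equiv0$. The $\varphi_a$ were arbitrary, so the functions $v_b(y)=e^{-yH}f_b$ are linearly dependent on $J_0$ for every $y>0$.

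**Step 2: constant coefficients.** Let $m$ be the least number such that $v_1(y),\dots,v_m(y)$ are dependent on $J_0$ for all $y>0$. On some open interval of $y$, the restrictions of $v_1,\dots,v_{m-1}$ are independent. There

$$v_m(y)=\sum_{b<m}c_b(y)v_b(y)\quad\text{on }J_0,$$

and the $c_b$ are smooth, being obtained by inverting a Gram matrix. The operator $\partial_y+H$ is local and annihilates each $v_b$. Applying it gives $\sum_{b<m}c_b'v_b=0$ on $J_0$, so the $c_b$ are constants.

Put $g=f_m-\sum_{b<m}c_bf_b$. Then $e^{-yH}g$ vanishes on $J_0$ for $y$ in an interval, and by analyticity for all $y>0$.

**Step 3: $g=0$.** By uniqueness of the Laplace transform, the spectral measure of $H$ between $g$ and any $\varphi\in L^2(J_0)$ is zero. Fix $\Lambda>0$. The functions

$$h_n=(H/\Lambda)^n\,\mathbf 1_{[0,\Lambda]}(H)g,\qquad n\ge0,$$

therefore vanish on $J_0$. They satisfy

$$\|h_n\|\le\|g\|,\qquad\|h_n'\|^2\le2\Lambda\|g\|^2,\qquad h_n''=2Uh_n-2\Lambda h_{n+1}.$$

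The first two bounds show that $\mu(x)=\sup_n|h_n(x)|$ is bounded. Integrating the equation twice from a point $x_0\in J_0$ gives $\mu(x)\le C\left|\int_{x_0}^x\mu\right|$ on each bounded interval. By Gronwall's inequality $\mu=0$. Thus $h_0=0$ for every $\Lambda$, and $g=0$. ∎

*Proof of Theorem 1*

Write $\hat\sigma=\sum_k|u_k\rangle\langle u_k|$. By (A.1), the identities (A.2) for the $u_k$ can be summed, uniformly in $t$. Hence

$$t\mapsto\int\Phi\,(P_\sigma-|\psi|^2)\,dx$$

is continuously differentiable. It vanishes on $T$, so its derivative vanishes at every accumulation point $t$ of $T$. At such a time $\sum_kj_{u_k}=j_\psi$. Together with the $x$-derivative of (1.5), this gives

$$\sum_k|u_k|^2=|\psi|^2,\qquad\sum_k\bar u_ku_k'=\bar\psi\psi'. \tag{A.6}$$

On the open set $\Omega=\{x:\psi(x,t)\ne0\}$, expanding the square and using (A.6), we find

$$\sum_k\left|u_k'-\frac{\psi'}\psi u_k\right|^2=\sum_k|u_k'|^2-|\psi'|^2. \tag{A.7}$$

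The two potential energies are equal by (1.5), and $\psi'=0$ almost everywhere outside $\Omega$. The integral of (A.7) over $\Omega$ is therefore at most $2(E(\hat\sigma)-E(\psi))\le0$. So $u_k/\psi$ is constant on each interval contained in $\Omega$.

The accumulation points of $T$ form a bounded infinite set, so they accumulate at some $t_*$. By joint continuity, there is an interval $J$ on which $\psi(\cdot,t)$ has no zeros for all $t$ near $t_*$. Thus $u_k(t)$ and $\psi(t)$ are dependent on $J$ at infinitely many times near $t_*$. By Lemma 1 every $u_k$ is a multiple of $\psi$, and $\hat\sigma=|\psi\rangle\langle\psi|$.

It remains to check the statements about the energy. Equality of both marginals at one time gives equal potential and kinetic energies. For the oscillator, (1.5) at two times distinct modulo $\pi$ shows that $\sum_k\|\hat x(t)u_k\|^2$ is finite at these times. Since $\hat x$ and $\hat p$ are linear combinations of the two operators $\hat x(t)$, the energy of $\hat\sigma$ is finite. By (1.4),

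$$\int x^2P_\sigma(x,t)\,dx=E(\hat\sigma)+a\cos2t+b\sin2t$$

with constants $a,b$, and likewise for $\psi$. Three times distinct modulo $\pi$ then give $E(\hat\sigma)=E(\psi)$. ∎

*Proof of Theorem 2*

By compactness, there is $t_*\in T$ such that the sum (1.6), restricted to the gaps inside any neighbourhood of $t_*$, diverges. Choose bounded open intervals $I\ni t_*$ and $J$ such that $|f|\ge c_0>0$ on $J\times I$. Below, the constants $C$ do not depend on the gap.

Let $(a,b)\subset I$ be a gap of length $\ell$. For real $\varphi\in H^1_0(J)$ put

$$F_\varphi(t)=\int\varphi\,(j_g-j_f)\,dx.$$

By (A.2) and Rolle's theorem, $F_\varphi$ has a zero in $(a,b)$. For $u,v\in H^1$ we have

$$\int\varphi(\bar uu'-\bar vv')\,dx=\int\left[\varphi\,(\bar u-\bar v)u'-(\varphi\bar v)'(u-v)\right]dx.$$

With (A.1) this gives $|F_\varphi(t)-F_\varphi(s)|\le C\|\varphi\|_{H^1}|t-s|^{1/2}$. Consequently

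$$|F_\varphi(a)|\le C\ell^{1/2}\|\varphi\|_{H^1}. \tag{A.8}$$

At time $a$ we can write $g=e^{i\alpha}f$ on $J$ with a real $\alpha\in H^1(J)$, and then $j_g-j_f=|f|^2\alpha'$. Let $\alpha_0$ be the mean of $\alpha$ over $J$, and choose

$$\varphi(x)=|f(x,a)|^{-2}\int_{\inf J}^x(\alpha-\alpha_0)\,dx'.$$

The factor $|f|^{-2}$ is bounded in $H^1(J)$ uniformly in $a$. So $\varphi\in H_0^1(J)$ and $\|\varphi\|_{H^1}\le C\|\alpha-\alpha_0\|_{L^2(J)}$. Integration by parts gives $F_\varphi(a)=-\|\alpha-\alpha_0\|^2_{L^2(J)}$, and (A.8) yields $\|\alpha-\alpha_0\|_{L^2(J)}\le C\ell^{1/2}$. Using (A.1) again,

$$\|g(t)-e^{i\alpha_0}f(t)\|_{L^2(J)}\le C\ell^{1/2},\qquad a\le t\le b. \tag{A.9}$$

Form the determinant (A.3) for the pair $f,g$ with any $\varphi_1,\varphi_2\in L^2(J)$. By (A.9), $|D|\le C\ell^{1/2}$ on each gap inside $I$. Since $D$ is bounded, (1.6) gives

$$\int_I\ln|D(t)|\,dt=-\infty.$$

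For a non-zero bounded analytic function in a half-plane, the logarithm of the boundary modulus is locally integrable [19]. Hence $D\equiv0$. So $f(t)$ and $g(t)$ are dependent on $J$ at all times, and Lemma 1 applies. ∎

*Proof of Theorem 3*

Write $\hat\rho=\sum_{a=1}^r|\psi_a\rangle\langle\psi_a|$ with independent Schwartz functions $\psi_a$, and $\hat\sigma=\sum_k|u_k\rangle\langle u_k|$.

**Step 1: regularity of $\hat\sigma$.** Shift time so that $0\in T$, and take $s\in T\setminus\pi\mathbb Z$. Multiplication by $e^{ix^2\cot s/2}$ conjugates $\hat x(s)$ to $\hat p\sin s$. All moments of $P_\sigma$ at the times $0$ and $s$ are finite. So the functions $v_k=e^{ix^2\cot s/2}u_k$ satisfy

$$\sum_k\left(\|\hat x^mv_k\|^2+\|\hat p^mv_k\|^2\right)<\infty,\qquad m\ge0.$$

These norms define the Schwartz space and its topology. Multiplication by the phase factor and the operators $e^{-itH}$ are continuous on that space. Hence every Schwartz seminorm of $u_k(t)$ is square summable in $k$, and the kernel $K_t(x,x')$ of $\hat\sigma(t)-\hat\rho(t)$ is a Schwartz function.

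**Step 2: vanishing on the diagonal.** Let $t$ be an accumulation point of $T$. Consider the smooth function

$$\chi(\xi,\eta)=\operatorname{Tr}\left[(\hat\sigma(t)-\hat\rho(t))e^{i(\xi\hat x+\eta\hat p)}\right]=\int e^{i\xi x}K_t\!\left(x+\tfrac\eta2,x-\tfrac\eta2\right)dx.$$

By (1.4), it vanishes on the line through the origin at angle $s-t$ for every $s\in T$. For fixed $\xi\ne0$, its zeros in $\eta$ accumulate at $0$, so all its $\eta$-derivatives vanish there. Inverting the Fourier transform in $\xi$, we see that $K_t$ vanishes to infinite order on the diagonal.

For the column $\mathbf ju=(u,u',\dots,u^{(r)})^{\mathsf T}$ this gives, at time $t$ and at every $x$,

$$\sum_k(\mathbf ju_k)(\mathbf ju_k)^*=\sum_{a=1}^r(\mathbf j\psi_a)(\mathbf j\psi_a)^*. \tag{A.10}$$

A vector orthogonal to all $\mathbf j\psi_a$ is then orthogonal to each $\mathbf ju_k$. So $\mathbf ju_k$ lies in the span of the $\mathbf j\psi_a$, and the Wronskian of $\psi_1(t),\dots,\psi_r(t),u_k(t)$ vanishes identically in $x$.

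**Step 3: from Wronskians to dependence.** Smooth functions with identically zero Wronskian are dependent on some interval [20]. Indeed, let $m$ be the least number such that the Wronskian of the first $m$ functions vanishes identically. On an interval where the Wronskian of the first $m-1$ has no zeros, these form a fundamental system of a linear differential equation, which the $m$-th function also solves.

The set $T$ has uncountably many accumulation points. If a Wronskian vanishes identically at each of them, then infinitely many of them in a bounded range share one interval of dependence with rational endpoints. Lemma 1 then gives dependence on the whole line.

By Step 2, each $u_k$ therefore lies in the span of the $\psi_a$. Hence $\hat\sigma-\hat\rho=\sum_{a,b}B_{ab}|\psi_a\rangle\langle\psi_b|$ for some matrix $B$. Since the $\psi_a$ are independent, the same argument shows that their $r\times r$ Wronski matrix $Y$ is invertible at some point $x$ and some accumulation time $t$. The derivatives of $K_t$ vanish at $(x,x)$, so $YBY^*=0$ and $B=0$. ∎

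*Proof of Theorem 4*

We have $\hat x(t)=\cos t\,(\hat x+\hat p\tan t)$, and $\hat x+\tau\hat p$ is the coordinate of a free particle at time $\tau$. The map $t\mapsto\tan t$ takes sets of positive measure to sets of positive measure. It thus suffices to treat $U=0$. The handling of the current at low regularity follows [11].

For $\chi\in C_c^\infty$ and a bounded time interval $I$, the free evolution obeys the local smoothing and Strichartz estimates [21]

$$\|\chi u\|_{L^2(I;H^{1/2})}+\|u\|_{L^4(I;L^\infty)}\le C\|u(0)\|. \tag{A.11}$$

Approximate $f$ and $g$ by Schwartz data. By (A.11), for almost every $t$ both $f(t)$ and $g(t)$ belong to $\mathcal A=H^{1/2}_{\rm loc}\cap C(\mathbb R)$. The integrated form of (A.2) also passes to the limit for $\varphi\in C_c^\infty$. Here $\bar uu'$ is the distribution $\varphi\mapsto(u',\varphi\bar u)$, with the bilinear pairing of $H^{-1/2}$ and $H^{1/2}$.

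The function $t\mapsto\int\Phi(|f|^2-|g|^2)dx$ is thus locally absolutely continuous. It vanishes on $T$, so its derivative vanishes almost everywhere on $T$. Taking a countable dense family of test functions, we get $j_f=j_g$ for almost every $t\in T$. Since $2\operatorname{Re}(\bar uu')=(|u|^2)'$, at these times

$$(g',\zeta\bar g)=(f',\zeta\bar f),\qquad\zeta\in C_c^\infty. \tag{A.12}$$

Fix such a time, and an interval $J$ with rational endpoints on whose closure $f$ has no zeros. The restriction of $\mathcal A$ to $\overline J$ is a Banach algebra in which functions without zeros are invertible, as the Gagliardo formula for the $H^{1/2}$ norm shows. Mollifications converge in this algebra. Therefore (A.12) extends to $\zeta\in\mathcal A$ with compact support in $J$, and the quotient rule extends from smooth functions in the form

$$\big((g/f)',\varphi\big)=(g',\varphi/f)-(f',\varphi g/f^2),\qquad\varphi\in C_c^\infty(J).$$

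Take $\zeta=\varphi g/(f|f|^2)$ in (A.12). Since $|f|=|g|$, we have $\zeta\bar g=\varphi/f$ and $\zeta\bar f=\varphi g/f^2$. So $g/f$ is constant on $J$.

There are uncountably many such times. Infinitely many of them in a bounded range share the same $J$, and Lemma 1 completes the proof. ∎

*Proof of Lemma 2*

Since $\Delta_{t+\pi}=\Delta_t$, we may assume that the points of $S$ are distinct modulo $\pi$. We may also assume $\theta>0$. We use repeatedly the bound

$$\left\||u|^2-|v|^2\right\|_{L^1}\le(\|u\|+\|v\|)\,\|u-v\|. \tag{A.13}$$

**Step 1: correction at one time.** We claim that for $s\in S$ and $\eta>0$ there is a family $\mathbf g$ of equal norms with

$$\Delta_s(\mathbf g)=0,\qquad\|g_\nu-f_\nu\|^2=\Delta_s(\mathbf f),\qquad\Delta_t(\mathbf g)\le\Delta_t(\mathbf f)+\eta\quad(t\in S). \tag{A.14}$$

Shift time so that $s=0$. Put $c=\Delta_0(\mathbf f)$, which we may assume positive, and $R=\max_\nu|f_\nu|$. With $\arg0=0$, define

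$$a_\nu=ie^{i\arg f_\nu}\left(R^2-|f_\nu|^2\right)^{1/2},\qquad g_\nu=f_\nu+a_\nu\,q(\lambda\phi_\nu),$$

where $q(\alpha)=\pm1$ is the sign of $\cos\alpha$. Then $\|a_\nu\|^2=c$ and $|g_\nu|=R$, for any $\lambda$ and any real phases $\phi_\nu$. This gives the equality of the norms and the first two parts of (A.14).

To choose the phases, fix $\kappa\in(0,1)$. Take a trigonometric polynomial $q_K(\alpha)=\sum_{0<|m|\le K}c_me^{im\alpha}$ whose root mean square distance from $q$ is below $\kappa$. Take $b_\nu$ such that $|b_\nu|$ is smooth and positive, $\|b_\nu\|^2=c$ and $\|b_\nu-a_\nu\|<\kappa$. Define $\phi_\nu$ by

$$\phi_\nu'(x)=K+\frac1c\int_{-\infty}^x|b_\nu|^2dx'. \tag{A.15}$$

The map $m\phi_\nu'$ carries the measure $|b_\nu|^2dx$ to the uniform measure of mass $c$ on the interval $I_m=m\cdot(K,K+1)$, *for every $\nu$*. The intervals $I_m$ with $0<|m|\le K$ are disjoint from one another and from $(-K,K)$.

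Put $g_\nu^\circ=f_\nu+b_\nu q_K(\lambda\phi_\nu)$. Taking $\phi_\nu$ as the variable of integration and averaging the bounded periodic function $|q-q_K|^2$, we obtain

$$\limsup_{\lambda\to\infty}\|g_\nu-g_\nu^\circ\|\le\kappa(1+\sqrt c). \tag{A.16}$$

For $t\notin\pi\mathbb Z$, Mehler's formula gives

$$|u(x,t)|^2=|\sin t|^{-1}\,\big|\mathcal F(\omega_tu)(x/\sin t)\big|^2,\qquad\omega_t(x)=e^{ix^2\cot t/2}.$$

Next, let $b\in L^2$, let $m\ne0$, and let $\phi$ be smooth with $\phi''>0$. As $\lambda\to\infty$, the function

$$\xi\mapsto\lambda\,\big|\mathcal F(be^{i\lambda m\phi})(\lambda\xi)\big|^2$$

converges in $L^1$ to the density of the image of $|b|^2dx$ under $m\phi'$. For $b\in C_c^\infty$, stationary phase gives pointwise convergence. All the integrals equal $\|b\|^2$, so Scheffé's lemma gives convergence in $L^1$. The general case follows by approximation, using (A.13).

For $b=\omega_tb_\nu$ and $\phi=\phi_\nu$, the limit is $(c/|m|)\mathbf 1_{I_m}$. In the same variable $\xi$, the contribution of $f_\nu$ concentrates at $0$. The terms of $g^\circ_\nu$ thus concentrate on disjoint intervals, and their cross terms tend to zero in $L^1$. Hence, for $t\in S\setminus\{0\}$,

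$$|g_\nu^\circ(t)|^2=|f_\nu(t)|^2+Q_{t,\lambda}+o(1)\quad\text{in }L^1,$$

where $Q_{t,\lambda}$ does not depend on $\nu$. This term cancels in (2.2), so $\Delta_t(\mathbf g^\circ)\to\Delta_t(\mathbf f)$. By (A.13) and (A.16),

$$\limsup_{\lambda\to\infty}\Delta_t(\mathbf g)\le\Delta_t(\mathbf f)+C\kappa,$$

with $C$ independent of $\kappa$. Choosing $\kappa$ small and then $\lambda$ large proves (A.14).

**Step 2: iteration.** In round $n=0,1,\dots$, apply (A.14) once at each point of $S$, with $\eta=4^{-n-1}\theta/|S|$. By induction, all $\Delta_s$ are at most $4^{-n}\theta$ at the start of round $n$. During the round they stay below $\frac54\,4^{-n}\theta$. The total displacement of each vector is therefore at most

$$|S|\sqrt{5\theta/4}\,\sum_{n\ge0}2^{-n}<3|S|\sqrt\theta.$$

The vectors converge. In the limit their norms are equal and $\Delta_s=0$ on $S$. ∎

*Proof of Theorem 5*

For a set of times $T_n$ write $S_n=T_n\cup(T_n+\pi/2)$. Choose $(x_0,p_0)$ with $x_0\cos s+p_0\sin s\ne0$ for all $s\in S_0$. Let $w_k$ be the normalized coherent state centred at $kL(x_0,p_0)$, and put

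$$F_\nu=\psi+\beta\sum_{k=1}^Ne^{2\pi i\nu k/N}w_k,\qquad f_\nu=F_\nu/\|F_\nu\|.$$

At time $s$, the modulus of $w_k$ is a fixed Gaussian centred at $kL(x_0\cos s+p_0\sin s)$. For $s\in S_0$, all cross terms in $|F_\nu(s)|^2$ therefore tend to zero in $L^1$ as $L\to\infty$. It follows that

$$\Delta_s(\mathbf f)\to0\quad(s\in S_0),\qquad\langle F_\mu,F_\nu\rangle\to1+N\beta^2\delta_{\mu\nu}.$$

Fix $\beta>0$ so small that $\|f_\nu-\psi\|<\varepsilon/2$ for large $L$. The limiting Gram matrix is positive definite. So there is $\delta>0$, independent of large $L$, with the following property: every family within distance $\delta$ of $\mathbf f$ is linearly independent, and after normalization its members lie within $\varepsilon$ of $\psi$.

For large $L$, Lemma 2 gives a family $\mathbf f^{(0)}$ of equal norms, within $\delta/2$ of $\mathbf f$, with $\Delta_s=0$ on $S_0$.

Suppose that $\mathbf f^{(n)}$ has equal norms and $\Delta_s=0$ on $S_n$. Put $T_{n+1}=T_n\cup(T_n+\tau_n)$. The set $S_{n+1}$ has at most $2|S_n|$ points, and the maximum of $\Delta_s(\mathbf f^{(n)})$ over it tends to zero with $\tau_n$. For sufficiently small $\tau_n>0$, Lemma 2 therefore gives $\mathbf f^{(n+1)}$ within $2^{-n-2}\delta$ of $\mathbf f^{(n)}$, with equal norms and $\Delta_s=0$ on $S_{n+1}$. We also require $\tau_n\le\tau_{n-1}/3$ for $n\ge1$.

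The families converge to a family of equal norms within $\delta$ of $\mathbf f$. For the limit, $\Delta_s$ vanishes on every $S_n$. By continuity it vanishes on $T\cup(T+\pi/2)$, where

$$T=T_0+\Big\{\sum_{n\ge0}e_n\tau_n:\ e_n\in\{0,1\}\Big\}$$

is a Cantor set containing $T_0$. Normalizing the limit vectors and using (1.4), we obtain (2.3). ∎
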